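# A sharp threshold between periodic and chaotic jittering in spiking oscillators with delayed feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** An oscillator that receives its own pulses after a delay can fire with unequal interspike intervals (ISIs). Exponentially many such "jittering" solutions are known to appear when the phase reset curve (PRC) has a slope below −1. Here we determine the global dynamics of this system for analytic monophasic and biphasic PRCs, in the biphasic case among solutions with one incoming pulse per ISI. Besides the steepness $s$ of the PRC, a second number matters: the steepness $\sigma<s$ of the chords drawn from its extrema. If $s\le1$, every solution converges to regular spiking. If $\sigma\le1<s$, every solution converges to regular spiking or to a multipartite jittering solution, whatever the delay. If $\sigma>1$, the system has chaotic solutions at every sufficiently long delay. We also compute the spectrum of all multipartite solutions, which proves the conjecture that their stability is independent of the order of the ISIs. In the intermediate case we show that exponentially many of them are stable at every long delay $\tau$. For a PRC with a single steep segment their number is of exact order $e^{h\tau}/\tau$, with an explicit rate $h$.

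## I. Introduction

Neurons, cardiac cells, fireflies and many electronic and optical devices exchange signals that are short compared with their period. A standard description of such systems keeps only the phase of each unit and represents a pulse by a phase jump, given by the phase reset curve (PRC) [1,2]. Even a single unit has rich dynamics if its pulses return after a delay. In particular, delayed recurrent loops can support many coexisting spike patterns [3,4].

A mechanism for this multistability was identified by Klinshov, Lücken, Shchapin, Nekorkin and Yanchuk [5,6]. Suppose that the delay spans $P$ interspike intervals (ISIs). Where the PRC has slope −1, regular spiking (RS) loses stability in $P$ directions at once. At this multi-jitter bifurcation at least $(2^{P+1}-2)/(P+1)$ periodic solutions with unequal ISIs are born. Jittering was later found in rings of oscillators [7,8] and is reviewed in [9]. Related work treats noise-induced switching between RS regimes [10] and the linear stability of spiking in other neuron models with self-feedback [11,12].

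The exponential bound of [6] is an existence result. The stability of the jittering solutions was computed numerically, and its independence of the order of the ISIs was conjectured. Simulations showed only RS for a flat PRC, jittering of period $P+1$ for a moderately steep one, and chaos for a very steep one. To our knowledge, none of these observations has been proved, and no criterion separating the last two situations has been proposed.

In this paper we find this criterion and prove that it is sharp. We also prove the conjecture and count the stable solutions at a fixed delay.

Several of our tools come from other fields. The Lyapunov function is the potential for games with monotone best replies of Dubey, Haimanko and Zapechelnyuk [13]; see also [14,15]. A PRC is not monotone, so we first confine the solution by an argument in the spirit of Cooke and Yorke [16]. Convergence to a single orbit follows the method of [17]. To construct chaos we use a space-time representation of the delay [18] and a discrete Oleinik inequality of the kind known for conservation laws [19].

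Section II introduces the model and Sec. III states the classification. Section IV proves convergence, Sec. V treats stability and counting, and Sec. VI constructs the chaotic solutions. We discuss the results in Sec. VII and conclude in Sec. VIII. Technical steps are proved in the appendices.

## II. Model

We study the system of [5,6],

$$\frac{d\varphi}{dt}=1+Z(\varphi)\sum_j\delta(t-t_j-\tau).\tag{II.1}$$

At the times $t_j$ when $\varphi$ reaches 1, the oscillator fires and $\varphi$ is reset to 0. The pulse returns at $t_j+\tau$ and moves the phase from $\varphi$ to

$$f(\varphi)=\varphi+Z(\varphi).$$

An initial state consists of a phase and finitely many pulses in transit. The ISIs are $T_j=t_j-t_{j-1}$.

We assume that $Z\in C^1[0,1]$ is real analytic in $(0,1)$, that $Z(0)=Z(1)=0$, and that $0<f<1$ in $(0,1)$. The PRC has one of the two usual shapes:

* *monophasic*: $Z'$ has exactly one zero in $(0,1)$;
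* *biphasic*: $Z'$ has exactly two zeros in $(0,1)$, at a positive maximum and a negative minimum of $Z$.

These extrema divide $[0,1]$ into closed rising and falling *flanks*.

We call a solution *one-to-one* if, from some time on, each interval $[t_j,t_{j+1})$ contains exactly one pulse arrival. For a monophasic PRC every solution is one-to-one (Appendix A). For a biphasic PRC, "solution" will always mean a one-to-one solution, which is the class analyzed in [6].

In such a solution the pulse arriving in $[t_j,t_{j+1})$ was emitted at $t_{j-P}$, with $P$ independent of $j$. It meets the phase $\psi_j=t_{j-P}+\tau-t_j$. We write

$$z_j=Z(\psi_j),\qquad u_j=f(\psi_j),\qquad c=\tau-P,\qquad N=P+1 .$$

Then $T_{j+1}=1-z_j$, and the ISI map $T_{j+1}=1-Z(\tau-T_j-\dots-T_{j-P+1})$ of [6] becomes

$$\psi_j=c+\sum_{k=1}^{P}z_{j-k},\qquad\text{or equivalently}\qquad u_j=c+\sum_{k=0}^{P}z_{j-k}.\tag{II.2}$$

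Conversely, every sequence in $[0,1)$ that satisfies (II.2) gives a solution of (II.1), because $f(\psi_j)<1$ means $\psi_j<T_{j+1}$. Subtracting consecutive equations gives

$$\psi_{j+1}=f(\psi_j)-z_{j-P}.\tag{II.3}$$

An $N$-periodic sequence solves (II.2) exactly when, for some *level* $u$,

$$f(\psi_1)=\dots=f(\psi_N)=u,\qquad \tau=T_1+\dots+T_N+u-1 .\tag{II.4}$$

Here $T_{j+1}=1-u+\psi_j$, so different roots of $f=u$ give different ISIs. If only one root is used, the solution is RS. Otherwise it is one of the *multipartite* jittering solutions of [6].

## III. Classification of the dynamics

We compare the steepness of the PRC with the steepness of the chords that have one end at an extremum $m$:

$$s=\max_\varphi\,[-Z'(\varphi)],\qquad \sigma=\max_m\ \sup_{\varphi\ne m}\frac{Z(m)-Z(\varphi)}{\varphi-m}.\tag{III.1}$$

The slope of a chord is an average of $Z'$, and $Z'(m)=0$. Hence $\sigma<s$. The condition $\sigma\le1$ is equivalent to

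$$[f(\varphi)-f(m)]\,(\varphi-m)\ge0\quad\text{for all }\varphi\text{ and each extremum }m.\tag{III.2}$$

We say that a solution converges to another one if, with suitable numbering, the differences of their ISIs tend to zero. Let $\mathcal N(\tau)$ be the number of linearly stable periodic solutions with unequal ISIs, counted up to time shifts.

**Theorem.**

**(A)** *If $s\le1$, then for every delay every solution converges to RS.*

**(B)** *If $\sigma\le1<s$, then for every delay every solution converges to RS or to a multipartite solution. There is $h_0>0$ such that $\mathcal N(\tau)\ge e^{h_0\tau}$ for all sufficiently large $\tau$.*

*Suppose in addition that $Z'=-1$ has exactly two roots $\psi_A<\psi_B$, both interior and simple. Let $\bar\psi_B<\psi_A$ be defined by $f(\bar\psi_B)=f(\psi_B)$. Then, for some constant $C$ and all large $\tau$,*

$$C^{-1}\,\frac{e^{h\tau}}{\tau}\le\mathcal N(\tau)\le C\,\frac{e^{h\tau}}{\tau},\qquad\text{where}\quad e^{-h[1-Z(\bar\psi_B)]}+e^{-h[1-Z(\psi_B)]}=1.\tag{III.3}$$

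**(C)** *If $\sigma>1$, then for every sufficiently large $\tau$ there are $N=P+1$ and $T_b$ with the following property. For each sequence $\omega\in\{0,1\}^{\mathbb Z}$ there is a solution, defined for all times, with*

$$T_{kN+1}<T_b\ \text{ if }\omega_k=0,\qquad T_{kN+1}>T_b\ \text{ if }\omega_k=1 .$$

*The solution can be chosen periodic if $\omega$ is periodic. The ISI map has a compact invariant set with topological entropy at least $(\ln2)/N$.*

Thus chaos occurs at some delay if and only if $\sigma>1$, and it then occurs at all long delays.

## IV. Convergence to periodic spiking

Let $\sigma\le1$. The case $P=0$ is trivial, since then $\psi_j=c$.

### A. Confinement to one flank

Let $m$ be a maximum of $Z$. It is a global maximum, so $z_{j-P}\le Z(m)$. If $\psi_j\ge m$, then (II.3) and (III.2) give

$$\psi_{j+1}\ge f(m)-Z(m)=m .$$

In the same way, if $m$ is a minimum, then $\psi_j\le m$ implies $\psi_{j+1}\le m$. Each extremum can therefore be passed in one direction only. From some index on, all $\psi_j$ lie in one flank, where $Z$ is strictly monotone.

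### B. Lyapunov function

For $X=(x_1,\dots,x_N)\in[0,1]^N$ we define, following [13],

$$V(X)=\sum_{i<k}Z(x_i)Z(x_k)+\sum_i\Big[(c-x_i)Z(x_i)+\int_0^{x_i}Z(\xi)\,d\xi\Big].\tag{IV.1}$$

Put $V_j=V(\psi_{j-P},\dots,\psi_j)$. The function $V$ is symmetric, so passing to $V_{j+1}$ only replaces $x=\psi_{j-P}$ by $y=\psi_{j+1}$. By (II.2), the values of $Z$ at the other $P$ arguments sum to $y-c$. Hence

$$\begin{aligned}V_{j+1}-V_j&=(y-c)[Z(y)-Z(x)]+(c-y)Z(y)-(c-x)Z(x)+\int_x^yZ(\xi)\,d\xi\\&=\int_x^y[Z(\xi)-Z(x)]\,d\xi .\end{aligned}\tag{IV.2}$$

For $x\neq y$ this is positive on a rising flank and negative on a falling one. So the bounded sequence $V_j$ is eventually monotone, and its increments tend to zero. Since the flank is compact,

$$\psi_{j+N}-\psi_j\to0 .\tag{IV.3}$$

Appendix B excludes a slow drift and shows that the vectors $(\psi_{nN+1},\dots,\psi_{nN+N})$ converge. The limit is an $N$-periodic solution of (II.2). This proves the convergence in (B).

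If $s\le1$, then $\sigma<1$ and the analytic function $f$ is strictly increasing. Equation (II.4) then allows only RS, which proves (A).

## V. Stability and number of jittering solutions

### A. Spectrum

Consider an $N$-periodic solution with $P\ge1$, and put $\alpha_j=Z'(\psi_j)$. Perturbations $\delta_j$ of the ISIs obey

$$\delta_{j+1}=\alpha_j(\delta_j+\dots+\delta_{j-P+1}).\tag{V.1}$$

Let $\mathcal J$ be the $P\times P$ matrix that advances (V.1) by $N$ steps. We show that, for arbitrary slopes,

$$(\lambda-1)\det(\lambda-\mathcal J)=A(\lambda)-B(\lambda),\qquad A=\prod_{j=1}^N(\lambda+\alpha_j),\quad B=\lambda^P\prod_{j=1}^N(1+\alpha_j).\tag{V.2}$$

Assume first that all $\alpha_j\notin\{0,-1\}$. Let $\lambda\ne1$ be a root of $A-B$. It differs from $0$ and from every $-\alpha_j$, so we can define

$$\xi_0=1,\qquad(\lambda+\alpha_j)\,\xi_{j+1}=\lambda(1+\alpha_j)\,\xi_j .$$

The equality $A(\lambda)=B(\lambda)$ gives $\xi_{j+N}=\lambda\xi_j$. Dividing the recursion by $\lambda$, we obtain $\xi_{j+1}-\xi_j=\alpha_j(\xi_j-\xi_{j-P})$. Thus $\delta_j=\xi_j-\xi_{j-1}$ is a nonzero solution of (V.1) with multiplier $\lambda$.

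Since $A(1)=B(1)$, this proves (V.2) whenever $A-B$ has $N$ distinct roots. That holds on an open set of slopes: take them distinct and nonzero, with $\alpha_1$ close to $-1$, so that $B$ is small. Both sides of (V.2) are polynomials in the slopes, so the identity holds in general.

The right-hand side is symmetric in the $\alpha_j$. In terms of their elementary symmetric functions $s_k$,

$$\det(\lambda-\mathcal J)=\lambda^P-\sum_{i=0}^{P-1}(s_{N-i}+\dots+s_N)\,\lambda^i .$$

This is the polynomial conjectured in Appendix C of [6]. The derivation does not depend on the shape of the PRC.

### B. Number of unstable directions

Let all $\alpha_j$ be negative and different from $-1$. Let $\nu$ be the number of slopes below $-1$ in one period, and put

$$\Delta=1-\sum_{j=1}^N\frac{\alpha_j}{1+\alpha_j}.$$

We have $(A-B)'(1)=A(1)\Delta$, so $1$ is a multiplier exactly when $\Delta=0$.

On a circle $|\lambda|=r$, the modulus $|B|$ is constant and $|A|$ has its only minimum at $\lambda=r$. Taking $r=1$ shows that no other multiplier lies on the unit circle.

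The function $\ln|A(r)/B(r)|$ vanishes at $r=1$ and has derivative $\Delta$ there. Take $r$ close to 1 with $(r-1)\Delta>0$. Then $|A|>|B|$ on $|\lambda|=r$, and by Rouché's theorem $A-B$ has exactly $\nu$ roots outside this circle. If $\Delta<0$, one of them is the trivial root $\lambda=1$. Therefore

$$\#\{\text{unstable multipliers}\}=\begin{cases}\nu,&\Delta>0,\\ \nu-1,&\Delta<0.\end{cases}\tag{V.3}$$

Note that $\nu=0$ implies $\Delta>0$. *The solution is thus linearly stable if and only if either $\nu=0$, or $\nu=1$ and $\Delta<0$.*

### C. Stable solutions at a fixed delay

Let $s>1$, and let either $\sigma\le1$ or $Z$ be monophasic. We first find a level with two roots whose slopes lie in $(-1,0)$.

Take a falling flank $[\varphi_-,\varphi_+]$ on which $f$ decreases somewhere. Then $f(\varphi_-)<f(\varphi_+)$. This follows from $0<f<1$ if the flank contains $0$ or $1$, and from (III.2) otherwise.

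Moreover, $f$ descends through an interval of levels between $f(\varphi_-)$ and $f(\varphi_+)$. This is clear if $f$ stays between these values. If $f$ drops below $f(\varphi_-)$, then $\varphi_-$ is an extremum of $Z$ and $f'(\varphi_-)=1$, so $f$ descends through the levels just above $f(\varphi_-)$. The case where $f$ exceeds $f(\varphi_+)$ is symmetric.

A regular level in this interval is crossed upward both before and after the descent. Continuing these two crossings gives branches $x_1(u)<x_3(u)$ of roots of $f=u$, for $u\in[u_-,u_+]$. Their slopes $\alpha=Z'(x_i)$ lie in $(-1,0)$ for $u_-<u<u_+$. The corresponding ISIs increase with the level:

$$\Theta_i(u)=1-Z(x_i(u)),\qquad\Theta_i'=-\frac{\alpha}{1+\alpha}>0 .$$

For a word $w$ in the letters 1 and 3, let $L_w(u)$ be the sum of its ISIs. By (II.4), the word gives a solution at delay $\tau$ if

$$L_w(u)+u-1=\tau.\tag{V.4}$$

This solution is stable by (V.3) when $u_-<u<u_+$. There is $\beta>1$ such that $L_w(u_+)\ge\beta L_w(u_-)$ for all words. So (V.4) has a root in $(u_-,u_+)$ whenever

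$$(\tau+1)/\beta<L_w(u_-)\le\tau.\tag{V.5}$$

Counting these words is Shannon's problem of symbols with unequal durations [20]. Let $W(x)-1$ be the number of words with $L_w(u_-)\le x$, including the empty word. Write $\Theta_i=\Theta_i(u_-)\in(0,2)$. Then $W(x)=1$ for $x<0$, and

$$W(x)=W(x-\Theta_1)+W(x-\Theta_3)\qquad\text{for }x\ge0 .$$

Define $h>0$ by $e^{-h\Theta_1}+e^{-h\Theta_3}=1$. Induction gives

$$e^{hx}\le W(x)\le e^{h(x+2)}\qquad\text{for }x\ge-2.\tag{V.6}$$

Hence at least $(1-o(1))e^{h\tau}$ words satisfy (V.5). Only $O(\tau)$ of them use a single letter, and each solution arises from at most $N=O(\tau)$ words. Thus $\mathcal N(\tau)\ge C^{-1}e^{h\tau}/\tau$.

Under the additional hypothesis in (B), $f$ decreases exactly on $[\psi_A,\psi_B]$. By (III.2), all three roots at a level between $f(\psi_B)$ and $f(\psi_A)$ lie on the same falling flank. We may then take $u_-=f(\psi_B)$ and $u_+=f(\psi_A)$, which gives the lower bound in (III.3). The upper bound is proved in Appendix C.

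## VI. Chaotic jittering

Now let $\sigma>1$. We construct solutions in which $P$ out of every $N$ pulses arrive on a rising flank. The remaining pulse arrives near a fold of $f$, on a side that can be chosen freely in each round trip.

### A. Choice of the level and of $P$

Suppose that (III.2) fails at a maximum $m$. The case of a minimum is its mirror image under $Z(\varphi)\mapsto-Z(1-\varphi)$. Then the minimum of $f$ on $[m,1]$ is attained at an interior point $b$, and $f(b)<f(m)$.

Let $[m',m]$ be the rising flank that ends at $m$. If $m'=0$, then $f(m')=0<f(b)$. Otherwise $Z(m')<0<Z(b)$, and $f(m')<m'<b<f(b)$. In both cases, *the value of $f$ at its strict local extremum $b$ is also attained inside a rising flank.* We use only this fact below.

Let $x(u)$ be the inverse of $f$ on that flank, and put $g(u)=Z(x(u))$. Then

$$g'=\frac{Z'}{1+Z'}\in(0,1),\qquad g''=\frac{Z''}{(1+Z')^3}.$$

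The zeros of $g''$ are isolated, because $Z$ is analytic and not affine. Choose $\eta,\rho>0$ such that $\rho\le g'\le1-\rho$ on the interval $I=[f(b)-3\eta,f(b)+3\eta]\subset(0,1)$.

For $u$ on one side of $f(b)$, the equation $f=u$ has continuous roots $y_0(u)<b<y_1(u)$ that tend to $b$ as $u\to f(b)$. Recall that $Z'(b)=-1$. We can therefore choose a closed interval $U$ on that side, of some length $14\varepsilon>0$, and a number $\mu>0$, such that for $u\in U$

$$|u-f(b)|\le\eta,\qquad|g''(u)|\ge\mu,\qquad Z(b)-\eta\le Z(y_1)<Z(b)<Z(y_0)\le Z(b)+\eta.\tag{VI.1}$$

Let $U_0$ be the concentric interval of length $2\varepsilon$. Consider the delays

$$\tau=P[1-g(u_*)]+u_*-Z(b),\qquad u_*\in U_0.\tag{VI.2}$$

For fixed $P$ they fill an interval whose length grows linearly with $P$. Increasing $P$ by one increases each delay by $1-g(u_*)\in(0,2)$. Consecutive intervals thus eventually overlap, and every large $\tau$ has the form (VI.2) with a large $P$. We fix such $\tau$, $P$ and $u_*$.

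### B. Space-time representation

Equation (II.2) implies

$$u_{j-1}=u_j-z_j+z_{j-N}.\tag{VI.3}$$

Write $j=kN-i$, and regard the round-trip number $k$ as space and $i$ as time. On the rising flank $z_j=g(u_j)$. There (VI.3) is the upwind scheme for a conservation law with flux $g$:

$$(Sw)_k=w_k-g(w_k)+g(w_{k-1}).$$

By the mean value theorem, $(Sw)_k$ is a convex combination of $w_k$ and $w_{k-1}$ with weights at least $\rho$. So $S$ acts on sequences with values in $I$. We define

$$E_k(w)=\sum_{i=0}^{P-1}\big[g((S^iw)_k)-g(u_*)\big],\qquad\text{so that}\quad E_k-E_{k-1}=w_k-(S^Pw)_k.\tag{VI.4}$$

The following estimate is proved in Appendix D.

**Lemma.** *There is $P_0$, depending only on $\rho$, $\mu$ and $\varepsilon$, with the following property. Let $P\ge P_0$, and let $w$ be a periodic sequence in $I$ such that, for all $k$ and all $l\ge1$,*

$$\Big|\sum_{p=0}^{l-1}(w_{k-p}-u_*)\Big|\le l\varepsilon+1,\qquad|E_k(w)|\le1.\tag{VI.5}$$

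*Then $|(S^Pw)_k-u_*|<\varepsilon$ for all $k$.*

It is essential that $P_0$ does not depend on the period of $w$. From now on we assume $P\ge P_0$ and $P\rho>1$.

### C. Existence of solutions

Let $\omega$ have period $K$. Our unknown is a $K$-periodic sequence $v$ in the cube $Q=[u_*-\varepsilon,u_*+\varepsilon]^K$. For $\theta\in[0,1]$ put

$$e_k=\theta\,[Z(y_{\omega_k}(v_k))-Z(b)],\qquad w_k=v_k-e_k+e_{k-1},$$

$$F^\theta_k(v)=e_k+E_k(w)-(v_k-u_*).$$

By (VI.1), $|e_k|\le\eta$ and $w_k\in I$. So $F^\theta:Q\to\mathbb R^K$ is well defined and jointly continuous in $v$ and $\theta$. From (VI.4),

$$F^\theta_k-F^\theta_{k-1}=v_{k-1}-(S^Pw)_k.\tag{VI.6}$$

*There are no zeros on the boundary of $Q$.* At a zero, $|E_k(w)|\le\eta+\varepsilon\le1$. The sums in (VI.5) are bounded by $l\varepsilon+2\eta$, since the terms $e_k$ telescope. The Lemma and (VI.6) then give $|v_{k-1}-u_*|<\varepsilon$ for all $k$.

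*The degree is nonzero.* For $\theta=0$ a zero satisfies $v_{k-1}=(S^Pv)_k$. The right-hand side is a convex combination of $v_k,\dots,v_{k-P}$ with positive weights. If $v_{k-1}$ is the largest entry, then so is $v_k$, and hence $v$ is constant. The equation becomes $P[g(v)-g(u_*)]=v-u_*$, and $P\rho>1$ forces $v=u_*$.

The Jacobian of $F^0$ at this zero is circulant. With $\gamma=g'(u_*)$, its eigenvalues are

$$P\gamma-1\qquad\text{and}\qquad\frac{\zeta-(1-\gamma+\gamma\zeta)^P}{1-\zeta},\quad\zeta^K=1,\ \zeta\ne1 .$$

None of them vanishes, since $P\gamma>1$ and $|1-\gamma+\gamma\zeta|<1$. The Brouwer degree of $F^0$ on $Q$ is therefore $\pm1$. By homotopy invariance, $F^1$ has a zero $v$.

*The zero gives a solution.* Define

$$\psi_{kN}=y_{\omega_k}(v_k),\qquad\psi_{kN-1-i}=x\big((S^iw)_k\big),\quad i=0,\dots,P-1 .$$

Then $u_{kN}=v_k$ and $u_{kN-1-i}=(S^iw)_k$. By (VI.6) the latter formula also holds for $i=P$. The definitions of $w$ and $S$ now give (VI.3) for every $j$, so $u_j-\sum_{p=0}^Pz_{j-p}$ is independent of $j$. At $j=kN$ it equals

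$$v_k-Z(b)-e_k-E_k(w)-Pg(u_*)=u_*-Z(b)-Pg(u_*)=\tau-P,$$

where we used $F^1_k=0$ and (VI.2). This is Eq. (II.2). By (VI.1), the ISI $T_{kN+1}=1-z_{kN}$ lies below or above $T_b=1-Z(b)$ as prescribed by $\omega_k$.

Finally, consider all bi-infinite solutions of (II.2) with $\psi_{kN}\in y_0(U)\cup y_1(U)$ and all other phases in $x(I)$. They form a compact set in the product topology, invariant under the shift by $N$. The sets $Z(y_0(U))$ and $Z(y_1(U))$ are compact and disjoint, so the symbol sequence depends continuously on the ISIs.

The set of realized symbol sequences is thus closed. It contains all periodic sequences, so it is all of $\{0,1\}^{\mathbb Z}$. On the corresponding compact set of states, the $N$-th iterate of the ISI map has the one-sided full shift on two symbols as a factor. Its entropy is therefore at least $\ln2$, which proves (C).

## VII. Discussion

The two thresholds have a simple meaning. The condition $s>1$ says that a pulse can reverse the order of two phases. The condition $\sigma>1$ says that one of these phases can be an extremum of the PRC. As long as this is impossible, the arrival phases are trapped on one flank and the dynamics has a Lyapunov function. Both numbers can be read off a measured PRC, and $\sigma$ requires no differentiation.

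For the PRC $Z=\kappa\sin^q(\pi\varphi)$ of [6],

$$\sigma=\kappa\pi\max_{0<x\le\pi/2}\frac{1-\cos^qx}{x}.$$

For large $q$, the approximation $\cos^qx\approx e^{-qx^2/2}$ gives $\sigma\approx0.45\,\kappa\pi\sqrt q\approx0.74\,s$. With $\kappa=0.1$, jittering begins at $q\approx27.5$ and chaos at long delays begins at $q\approx50$. The values $q=5$, $28$ and $100$ simulated in [6] belong to cases (A), (B) and (C), respectively, in agreement with the behavior reported there.

Equation (V.3) also accounts for the prevalence of bipartite solutions. In the setting of (III.3), a stable tripartite solution contains the intermediate ISI exactly once per period. By Appendix C there are only polynomially many such solutions.

Three limitations should be noted. Statement (C) provides a chaotic invariant set, and we do not claim that it is attracting. For monophasic PRCs it coexists with exponentially many stable periodic solutions, by Sec. V C. The delay required in (C) depends on the PRC, and we have not optimized it. For biphasic PRCs we have not analyzed solutions in which the number of pulses per ISI keeps changing.

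## VIII. Conclusions

The long-term behavior of an oscillator with delayed pulsatile feedback is decided by the steepest tangent of its PRC and by the steepest chord from an extremum. Below the multi-jitter threshold, all solutions approach regular spiking. Between the two thresholds, regular and multipartite solutions are the only possible limits, and exponentially many of them are stable at each long delay. Beyond the second threshold, every long delay supports spike trains that follow an arbitrary binary sequence.

## Appendix A: One pulse per ISI

Stepping forward in time by $\tau$ shows that each bounded interval contains finitely many spikes. Firing never stops, since the pulses would then stop as well and the phase would reach 1.

Let $P_j$ be the number of indices $i<j$ with $t_i+\tau\ge t_j$. Let $n_j$ be the number of arrivals in $[t_j,t_{j+1})$. Then

$$P_{j+1}=P_j+1-n_j .$$

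We consider large $j$, when the initial pulses have left the delay line. A monophasic PRC has one sign.

If $Z\ge0$, all ISIs are at most 1, and so are the gaps between arrivals. An interval $[t_j,t_{j+1})$ without arrivals would have length 1, which is then impossible. Thus $n_j\ge1$ and $P_j$ is nonincreasing.

If $Z\le0$, all ISIs and gaps are at least 1. After an arrival, the oscillator fires no later than the next arrival. Thus $n_j\le1$, and $P_j$ is nondecreasing and bounded by $\tau$.

In both cases $P_j$ is eventually constant, and then $n_j=1$.

## Appendix B: Convergence to a single solution

Put $X_n=(\psi_{nN+1},\dots,\psi_{nN+N})$ and $d_n=\|X_{n+1}-X_n\|$. By (IV.3), $d_n\to0$. So the set $\Omega$ of limit points of $X_n$ is connected. Each of its points is an $N$-periodic solution of (II.2), with some level $u$.

Suppose that the level is constant on $\Omega$. The equation $f=u$ has finitely many roots, so $\Omega$ is a single point. The levels $u=0$ and $u=1$ describe RS with $T=1$ and with pulses arriving at the firing times.

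Suppose instead that the level varies on $\Omega$. We can then choose $X^*\in\Omega$ whose level differs from $0$, $1$ and the values $f(m)$. All coordinates of $X^*$ are interior points with $Z'\ne0$.

The numbers $a_n=|V(X_n)-V(X^*)|$ eventually decrease to zero. For large $n$ with $X_n$ in a small ball around $X^*$, we have

$$d_n^2\le C(a_n-a_{n+1}),\qquad\|\nabla V(X_n)\|\le Cd_n,\qquad a_n^{1-\vartheta}\le C\|\nabla V(X_n)\| .$$

The first inequality follows from (IV.2) and $Z'\ne0$. The second follows by comparing (II.2) with

$$\frac{\partial V}{\partial x_i}=Z'(x_i)\Big[c+\sum_{k\ne i}Z(x_k)-x_i\Big].$$

The third is the Łojasiewicz gradient inequality. It holds, with some $\vartheta\in(0,1)$, near any point at which $V$ is real analytic [17].

By concavity, $a_n^\vartheta-a_{n+1}^\vartheta\ge\vartheta a_n^{\vartheta-1}(a_n-a_{n+1})$ when $a_n>0$. Together these inequalities give

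$$d_n\le C'(a_n^\vartheta-a_{n+1}^\vartheta),$$

which also holds if $a_n=0$. Start from an index at which $X_n$ is very close to $X^*$ and $a_n$ is very small. Summing the last inequality shows that the sequence never leaves the ball and has finite length. It therefore converges, which contradicts the assumption that the level varies.

## Appendix C: Upper bound for the number of stable solutions

We work under the additional hypothesis of (B), and put $u_B=f(\psi_B)$ and $u_A=f(\psi_A)$. By Sec. IV, every periodic solution with unequal ISIs is multipartite. Its level lies in $[u_B,u_A]$, and $\tau/2\le N\le C\tau$. For $u_B<u<u_A$ let $x_1<x_2<x_3$ be the roots of $f=u$, and let $n_i$ be the number of times $x_i$ occurs in one period. By (V.3) there are three cases.

*(i) $u\in\{u_B,u_A\}$.* Some slope equals $-1$, so $B=0$ in (V.2). If two slopes equal $-1$, then $1$ is a multiplier. A linearly stable solution thus uses the double root exactly once. There are $O(\tau)$ such solutions.

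*(ii) $u_B<u<u_A$ and $n_2=0$.* The left-hand side of (V.4) is increasing, so each word gives at most one solution. It gives one only if $L_w(u_B)\le\tau+1$. By (V.6) there are $O(e^{h\tau})$ such words.

A word that is not a power of a shorter word has $N\ge\tau/2$ distinct cyclic shifts, which all give the same solution. The remaining words number $O(\tau e^{h\tau/2})$. This case contributes $O(e^{h\tau}/\tau)$ solutions.

*(iii) $u_B<u<u_A$, $n_2=1$ and $\Delta<0$.* Since $1+\Theta_2'=x_2'<0$, the condition $\Delta<0$ reads

$$n_1\Theta_1'(u)+n_3\Theta_3'(u)<|x_2'(u)| .$$

At the simple fold $\psi_B$ we have $|x_2'|/\Theta_3'\to1$ as $u\to u_B$. This ratio is therefore bounded on the lower half of $(u_B,u_A)$, and there $n_3\le C$. In the same way $n_1\le C$ on the upper half. So the number of possible words is polynomial in $\tau$.

It remains to bound the number of levels for each word. They are zeros of $L_w(u)+u-1-\tau$. This function is not identically zero, because its derivative is $\Delta$. It lies in the span of $1,u,\Theta_1,\Theta_2,\Theta_3$.

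After the substitution $u=u_B+(u_A-u_B)\sin^2\chi$, these five functions are analytic on the closed interval $0\le\chi\le\pi/2$, because the folds are simple. The nonzero members of a finite-dimensional space of such functions have a uniformly bounded number of zeros, by Hurwitz's theorem and compactness of the unit sphere. Case (iii) thus contributes polynomially many solutions, and (III.3) follows.

## Appendix D: Proof of the Lemma

Write $w^i=S^iw$. The interval $[u_*-6\varepsilon,u_*+6\varepsilon]$ lies in $U$. We may assume that $g''\ge\mu$ there; otherwise we replace $w$, $u_*$ and $g(u)$ by $-w$, $-u_*$ and $-g(-u)$.

*Step 1: both bounds in (VI.5) hold for every $w^i$.* Suppose that $G_k-G_{k-1}=w_k-w'_k$ for two sequences $w,w'$ in $I$. By the mean value theorem,

$$G_k-g(w_k)+g(w'_k)$$

is a convex combination of $G_k$ and $G_{k-1}$. Apply this to the window sum in (VI.5), with $w'_k=w_{k-l}$, and to $E_k(w)$, with $w'=S^Pw$. In each case the displayed expression is the same quantity evaluated for $Sw$. So the bounds are preserved by $S$.

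*Step 2: after boundedly many steps, $|w^i_k-u_*|\le2\varepsilon$.* Fix an integer $l_0\ge2/\varepsilon$. By Step 1, any $l_0$ consecutive entries of $w^i$ include one that is at most $u_*+3\varepsilon/2$. Each entry of $w^{i+l_0}$ is a convex combination of $l_0+1$ consecutive entries of $w^i$, with weights at least $\rho^{l_0}$.

The maximum of $w^i$ never increases. As long as it exceeds $u_*+2\varepsilon$, it drops by at least $\rho^{l_0}\varepsilon/2$ in $l_0$ steps. The minimum is treated in the same way. Since $I$ has length less than 1, the claim holds for all $i\ge i_0(\rho,\varepsilon)$.

*Step 3: a one-sided bound on the increments.* Let $D_i=\max_k(w^i_k-w^i_{k-1})$. For $i\ge i_0$ we have $0\le D_i\le4\varepsilon$. Write three consecutive entries of $w^i$ as $a-d_-$, $a$, $a+d_+$. The corresponding increment of $w^{i+1}$ is

$$d_+-g(a+d_+)+2g(a)-g(a-d_-).$$

This expression increases with $d_+$ and with $d_-$, because $0<g'<1$. Replacing both by $D_i$ gives $D_{i+1}\le D_i-\mu D_i^2$. Hence $1/D_{i+1}\ge1/D_i+\mu$ unless $D_{i+1}=0$, and

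$$D_i\le\frac{2}{\mu i}\qquad\text{for }i\ge2i_0.\tag{D.1}$$

The definition of $S$ also gives

$$w_k^{i+1}\ge w_k^i-D_i.\tag{D.2}$$

*Step 4: a late iterate is close to $u_*$.* Let $P\ge2i_0$, let $r\ge1$ be an integer, and put $n=(r+1)P$. Fix $k$.

Since $E_k(w^{rP})\ge-1$ and $g'\ge\rho$, there is $i\in[rP,n)$ with $w^i_k\ge u_*-1/(\rho P)$. Since $E_k(w^n)\le1$, there is $i'\in[n,n+P)$ with $w_k^{i'}\le u_*+1/(\rho P)$. By (D.1) and (D.2), the $k$-th entry falls by at most $2/(\mu r)$ between steps $i$ and $n$, and also between steps $n$ and $i'$. Therefore

$$|w^n_k-u_*|\le\frac{2}{\mu r}+\frac1{\rho P}.\tag{D.3}$$

*Step 5: return to $w^P$.* By (VI.4),

$$w^P_k-w^n_k=\sum_{p=1}^r\big[E_k(w^{pP})-E_{k-1}(w^{pP})\big].$$

The averages of $w^P$ and $w^n$ over any $l$ consecutive indices thus differ by at most $2r/l$. The entry $w^P_k$ exceeds the average of $w^P$ over the window ending at $k$ by at most $lD_P$. It lies below the average over the window starting at $k$ by at most the same amount. With (D.1) and (D.3) we obtain

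$$|w^P_k-u_*|\le\frac2{\mu r}+\frac1{\rho P}+\frac{2r}{l}+\frac{2l}{\mu P}.$$

Choose integers $r\ge10/(\mu\varepsilon)$ and $l\ge10r/\varepsilon$, and let

$$P_0=\max\Big\{2i_0,\ \frac5{\rho\varepsilon},\ \frac{10\,l}{\mu\varepsilon}\Big\}.$$

For $P\ge P_0$ each of the four terms is at most $\varepsilon/5$, which proves the Lemma.

## References

[1] R. E. Mirollo and S. H. Strogatz, SIAM J. Appl. Math. **50**, 1645 (1990).

[2] C. C. Canavier and S. Achuthan, Math. Biosci. **226**, 77 (2010).

[3] J. Foss, A. Longtin, B. Mensour, and J. Milton, Phys. Rev. Lett. **76**, 708 (1996).

[4] J. Ma and J. Wu, Neural Comput. **19**, 2124 (2007).

[5] V. Klinshov, L. Lücken, D. Shchapin, V. Nekorkin, and S. Yanchuk, Phys. Rev. Lett. **114**, 178103 (2015).

[6] V. Klinshov, L. Lücken, D. Shchapin, V. Nekorkin, and S. Yanchuk, Phys. Rev. E **92**, 042914 (2015); arXiv:1512.03567.

[7] V. Klinshov, D. Shchapin, S. Yanchuk, and V. Nekorkin, Phys. Rev. E **94**, 012206 (2016).

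[8] V. Klinshov, D. Shchapin, S. Yanchuk, M. Wolfrum, O. D'Huys, and V. Nekorkin, Phys. Rev. E **96**, 042217 (2017).

[9] V. Klinshov, L. Lücken, S. Yanchuk, and V. Nekorkin, "Multi-jittering instability in oscillatory systems with pulse coupling," in the series *Understanding Complex Systems* (Springer, 2018), pp. 261–285.

[10] V. Klinshov, D. Shchapin, and O. D'Huys, "Mode hopping in oscillating systems with stochastic delays," arXiv:2006.08726.

[11] C. R. Laing and B. Krauskopf, "Theta neuron subject to delayed feedback: a prototypical model for self-sustained pulsing," arXiv:2205.03904.

[12] S. Coombes, R. Thul, S. Ruschel, and R. Nicks, "Adaptive conduction delays and phase locking in spiking Haken Lighthouse networks," arXiv:2606.21508.

[13] P. Dubey, O. Haimanko, and A. Zapechelnyuk, Games Econ. Behav. **54**, 77 (2006).

[14] M. K. Jensen, Econ. Theory **43**, 45 (2010).

[15] N. S. Kukushkin, "Cournot tâtonnement in aggregative games with monotone best responses," MPRA Paper 66976 (2015).

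[16] K. L. Cooke and J. A. Yorke, Math. Biosci. **16**, 75 (1973).

[17] P.-A. Absil, R. Mahony, and B. Andrews, SIAM J. Optim. **16**, 531 (2005).

[18] S. Yanchuk and G. Giacomelli, J. Phys. A **50**, 103001 (2017).

[19] Y. Brenier and S. Osher, SIAM J. Numer. Anal. **25**, 8 (1988).

[20] C. E. Shannon, Bell Syst. Tech. J. **27**, 379 (1948).
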